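\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Tra}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\der}{\mathrm{d}}
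\newcommand{\ind}{\mathbf{1}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{Local Limit Theorem and Sharp Large Deviations for Arbitrary Homogeneous Continuous Time Open Quantum Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study homogeneous Continuous Time Open Quantum Walks on $\Z^d$, assuming only that the internal space is finite dimensional. We first strengthen the Central Limit Theorem to a Local Limit Theorem, with an Edgeworth expansion of every order and the optimal rate in total variation. We then strengthen the Large Deviation Principle to an asymptotic formula for the probabilities themselves. At every velocity $v$ of finite cost $I(v)$, the probability of finding the walker in a suitable bounded window around $tv$ has exact order $t^{\alpha}(\log t)^{\beta}e^{-tI(v)}$, where $\alpha$ is rational and $\beta$ is an integer. Outside finitely many hyperplanes, $\alpha\in\frac12\Z$ and $\beta=0$. Logarithms, the exponent $-1/4$ and quasi-periodic oscillations all occur.
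\end{abstract}

\section{Introduction}

Open Quantum Walks (OQWs) were introduced in \cite{APSS}, and their continuous time version (CTOQWs) in \cite{Pe}. A walker moves on $\Z^d$, and its jumps are governed by an internal state on a Hilbert space $\Hb$. At time $t$ the system is described by a density matrix
\[\mu_t=\sum_{x\in\Z^d}\rho_t(x)\otimes|x\rangle\langle x|,\]
and the position $X_t$ has law $q_t(x)=\Tr\rho_t(x)$.

For homogeneous CTOQWs, Bringuier \cite{Br} proved a Central Limit Theorem (CLT) when the internal dynamics has a unique invariant state, a condition called $(H1)$. He also proved a Large Deviation Principle (LDP) when the jump operators act irreducibly. The discrete time counterparts are in \cite{AGS,CP}. Still in discrete time, Carbone, Girotti and Melchor Hernandez \cite{CGM} removed the assumption from the CLT, where a mixture of Gaussians then appears. They obtained an LDP when there is a faithful invariant state, and upper and lower bounds in general.

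These results describe either weak limits at scale $\sqrt t$ or logarithms of probabilities. Here we determine the size of $q_t(x)$ itself, assuming only that $\dim\Hb<\infty$. Our first result (Theorem \ref{llt}) is a Local Limit Theorem with an expansion of every order. It implies that $q_t$ is within $O(t^{-1/2})$, in total variation, of an explicit mixture of Gaussians carried by cosets of lattices.

Our main result (Theorem \ref{main}) concerns large deviations. We define a rate function $I$, which need not be convex, and show that at every velocity $v$ with $I(v)<\infty$,
\[q_t(x)=t^{\alpha}(\log t)^{\beta}e^{-tI(v)}\big(A(t,x-tv)+o(1)\big)\]
for $x$ in a bounded window around $tv$. Here $\alpha\in\mathbb Q$, $\beta$ is a nonnegative integer, and $A$ is a trigonometric polynomial in $t$ whose sum over the window stays between two positive constants. Velocities on the boundary of the domain of $I$ are included. For generic $v$, we have $\alpha\in\frac12\Z$ and $\beta=0$. For irreducible walks and interior velocities, the prefactor is the classical $t^{-k/2}$ of Bahadur--Rao type \cite{BR}, where $k$ is the rank of the covariance. The velocity is fixed in the theorem, and we do not give a closed formula for $(\alpha,\beta)$ in general.

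Local theorems for finite Markov additive processes are usually proved by the Nagaev--Guivarc'h spectral method, which we also use. See \cite{HL}, and \cite{GQ} for local large deviation estimates in the setting of regular languages. The recent work \cite{HPW} treats classes of inhomogeneous chains, with applications to disordered quantum trajectories. For classical reducible models, local laws with two components are obtained in \cite{GLV}, and non-convex rate functions appear in \cite{Da}. The quantum problem has a further difficulty: different routes through the transient subspace add as amplitudes and may cancel. We therefore argue in two steps. We expand $e^{tI(v)}q_t(x)$ to all orders, in the spirit of \cite{PW}. We then prove a polynomial lower bound, which shows that some term of the expansion survives.

Section 2 introduces the model, its trajectories and the deformed Lindblad operators. Section 3 contains the Local Limit Theorem and Section 4 the sharp large deviations. The examples of Section 5 show that each feature of the main theorem is needed.

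\section{Continuous Time Open Quantum Walks}

\subsection{Main setup}

Let $\Hb$ be a finite dimensional Hilbert space. Fix a Hamiltonian $H=H^*$, jump operators $D_1,\dots,D_p$ on $\Hb$, and steps $e_1,\dots,e_p\in\Z^d$. Steps may be repeated or equal to zero. Put $D_0=-\ii H-\frac12\sum_{r\ge1}D_r^*D_r$, so that
\begin{equation}\label{cons}
D_0+D_0^*+\sum_{r\geq1}D_r^*D_r=0 .
\end{equation}
Given a density matrix $\rho$, the walk is the solution of
\[\frac{\der}{\der t}\rho_t(x)=D_0\rho_t(x)+\rho_t(x)D_0^*+\sum_{r\geq1}D_r\rho_t(x-e_r)D_r^*,\qquad\rho_0(x)=\ind_{x=0}\,\rho .\]
The model of \cite{Br} is the case of the $2d$ nearest neighbour steps. Starting at the origin loses nothing. For an initial state $\sum_x\rho^{(0)}(x)\otimes|x\rangle\langle x|$, the displacement $X_t-X_0$ has law $q_t$ with $\rho=\sum_x\rho^{(0)}(x)$.

We write $\T^d=\R^d/2\pi\Z^d$. The dot product is bilinear. The notation $f\asymp g$ means that $f/g$ lies between two positive constants for all large $t$.

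\subsection{Quantum trajectories}

We shall need walks that do not conserve probability.

\begin{defi}
A \emph{system} $M$ is a nonzero finite dimensional Hilbert space with arbitrary operators $D^M_0,\dots,D^M_p$. It is \emph{conservative} if \eqref{cons} holds. It is \emph{simple} if these operators have no nontrivial common invariant subspace. The \emph{factors} of $M$ are the simple quotients in a maximal chain of invariant subspaces. Simple systems are denoted by $a,b$.
\end{defi}

A trajectory $\omega\in\Omega_t$ consists of times $0<t_1<\dots<t_n<t$ and labels $r_1,\dots,r_n\in\{1,\dots,p\}$, with $n\ge0$. The measure $\der\omega$ is Lebesgue measure in the times and counting measure in $n$ and the labels. Put
\[X_\omega=e_{r_1}+\dots+e_{r_n},\qquad T^M_\omega=e^{(t-t_n)D^M_0}D^M_{r_n}\cdots D^M_{r_1}e^{t_1D^M_0}.\]
We omit the superscript when the system is clear. The Dyson expansion gives
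\begin{equation}\label{dyson}
q_t(x)=\int_{\Omega_t}\ind_{X_\omega=x}\,\|T_\omega\rho^{1/2}\|_2^2\,\der\omega ,
\end{equation}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. We also set $p^M_t(B)=\int_{\Omega_t}\ind_{X_\omega\in B}\|T^M_\omega\|^2\der\omega$.

The operators $T_\omega$ of duration at most $1$ span the unital algebra generated by $D_0,\dots,D_p$. Indeed, their span is closed, and every word in the $D_r$ is obtained by differentiating in the waiting times at $0$.

\subsection{Deformed Lindblad operators}

For systems $M,N$, a vector $\zeta\in\C^d$ and a linear map $Y:N\to M$, let
\[\Lin^\zeta_{MN}(Y)=D_0^MY+YD_0^{N*}+\sum_{r\geq1}e^{\zeta\cdot e_r}D_r^MYD_r^{N*}.\]
The Dyson expansion now reads
\begin{equation}\label{dyson2}
e^{t\Lin^\zeta_{MN}}(Y)=\int_{\Omega_t}e^{\zeta\cdot X_\omega}\,T^M_\omega YT_\omega^{N*}\,\der\omega .
\end{equation}
Write $\Lin_M^\zeta=\Lin_{MM}^\zeta$. For $u\in\R^d$, let $l_M(u)$ be the largest real part of an eigenvalue of $\Lin^u_M$.

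\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] We have $l_M(u)=\lim_{t\to\infty}\frac1t\log\int_{\Omega_t}e^{u\cdot X_\omega}\|T^M_\omega\|^2\der\omega$. In particular $l_M$ is convex.
\item[(ii)] If $\re\zeta=(u+u')/2$, the eigenvalues of $\Lin^\zeta_{MN}$ have real part at most $(l_M(u)+l_N(u'))/2$.
\item[(iii)] In a basis independent of $\zeta$, the operator $\Lin^\zeta_{MN}$ is block triangular. Its diagonal blocks are the $\Lin^\zeta_{ab}$, where $a$ and $b$ run over the factors of $M$ and $N$. Hence $l_M=\max_al_a$.
\item[(iv)] If $a$ is simple, then $\Lin_a^u$ and its adjoint have positive definite eigenvectors for the eigenvalue $l_a(u)$. If $W$ is the eigenvector of the adjoint, the operators
\[W^{1/2}\big(D^a_0-\tfrac12l_a(u)\big)W^{-1/2},\qquad e^{u\cdot e_r/2}\,W^{1/2}D^a_rW^{-1/2}\quad(r\ge1)\]
form a simple conservative system $a[u]$, and
\begin{equation}\label{doob}
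T^{a[u]}_\omega=e^{(u\cdot X_\omega-tl_a(u))/2}\,W^{1/2}T^a_\omega W^{-1/2},\qquad l_{a[u]}=l_a(u+\cdot)-l_a(u).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{dyson2}, the integral in (i) lies between $\|e^{t\Lin_M^u}\|$ and $\Tr e^{t\Lin_M^u}(\Id)$. This proves (i), and (ii) follows by the Cauchy--Schwarz inequality. For (iii), use orthonormal bases adapted to maximal chains of invariant subspaces.

If a matrix semigroup preserves a proper cone, the largest real part of the spectrum of its generator is an eigenvalue, with an eigenvector in the cone \cite{SV}. So there are nonzero eigenvectors $\sigma\geq0$ of $\Lin^u_a$ and $W\geq0$ of its adjoint. By \eqref{dyson2}, the range of $\sigma$ and the kernel of $W$ are invariant under all $T_\omega$. Since $a$ is simple, $\sigma$ and $W$ are invertible. The rest of (iv) is a direct computation.
\end{proof}

For a simple system $a$, let $G_a$ be the group of those $\theta\in\T^d$ for which the tuple $(D_0,(e^{\ii\theta\cdot e_r}D_r)_{r\geq1})$ is similar to $(D_0,(D_r)_{r\geq 1})$. Define
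\[\Gamma_a=\{x\in\Z^d: e^{\ii\theta\cdot x}=1\text{ for all }\theta\in G_a\},\qquad E_a=\operatorname{span}_\R\Gamma_a,\qquad k_a=\dim E_a .\]
These objects are the same for $a$ and $a[u]$. The next lemma rests on the usual dissipation identity for Lindblad generators. Related spectral statements are in \cite{CP,JPW}.

\begin{lem}\label{spec}
Let $a$ and $b$ be simple and conservative.
\begin{enumerate}
\item[(i)] Zero is an algebraically simple eigenvalue of $\Lin^0_a$, and all other eigenvalues have negative real part. Thus $l_a$ extends holomorphically near $0\in\C^d$, as a simple eigenvalue of $\Lin_a^\zeta$.
\item[(ii)] If $\Lin_{ab}^{\ii\theta}$ has an eigenvalue $\ii\gamma$ with $\gamma\in\R$, then $\Lin^\zeta_{ab}$ is similar to $\Lin_a^{\zeta-\ii\theta}+\ii\gamma$ for all $\zeta$. For $a=b$, such an eigenvalue exists exactly when $\theta\in G_a$, and then $\gamma=0$. In particular $G_a$ is closed.
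\item[(iii)] Near $0$, $l_a$ is invariant under translations by $E_a^\perp$. The vector $m_a=\nabla l_a(0)$ lies in $E_a$. The matrix $V_a=\nabla^2l_a(0)$ is nonnegative and has range $E_a$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y\neq0$ be an eigenvector of the adjoint of $\Lin^{\ii\theta}_{ab}$, with eigenvalue $\mu$. Put $Z_r=e^{-\ii\theta\cdot e_r}YD_r^b-D_r^aY$. Using \eqref{cons} for $a$, the eigenvalue equation gives
\begin{equation}\label{diss}
\mu Y=YD_0^b-D_0^aY+\sum_{r\ge1}D_r^{a*}Z_r,\qquad\sum_{r\ge1}Z_r^*Z_r=(\Lin_b^0)^*(Y^*Y)-2(\re\mu)\,Y^*Y .
\end{equation}
Let $\sigma>0$ satisfy $\Lin^0_b(\sigma)=0$. Then
\begin{equation}\label{diss2}
\sum_{r\ge1}\Tr(\sigma Z_r^*Z_r)=-2(\re\mu)\Tr(\sigma Y^*Y).
\end{equation}
So $\re\mu\le0$. In the case of equality, all $Z_r$ vanish and $D_0^aY=Y(D_0^b-\mu)$. By Schur's lemma, $Y$ is then invertible and is determined by $\mu$ up to a scalar. The map $Y'\mapsto Y'Y^*$ gives the similarity in (ii). If $a=b$, taking traces in $Y^{-1}D_0Y=D_0-\mu$ gives $\mu=0$, so $\theta\in G_a$. Conversely, a similarity as in the definition of $G_a$ is an eigenvector with $\mu=0$. This proves (ii). It also proves (i), because the bounded semigroup $e^{t\Lin_a^0}$ has no nontrivial Jordan block at $0$.

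Since $G_a$ is closed, duality gives $G_a=\{\theta:\theta\cdot\Gamma_a\subset2\pi\Z\}$. Hence $\R u\subset G_a$ if and only if $u\in E_a^\perp$. By (ii), $l_a(\zeta+\ii u)=l_a(\zeta)$ for small $u\in E_a^\perp$. Analytic continuation gives the invariance in (iii), so $m_a$ and the range of $V_a$ lie in $E_a$.

It remains to show that $u\cdot V_au=0$ implies $u\in E_a^\perp$. Take $\theta=su$ and the eigenvector $Y=\Id+sY_1+O(s^2)$ with $\mu=\overline{l_a(\ii su)}$. Then $\re\mu=O(s^3)$, so by \eqref{diss2} each $Z_r$ has zero derivative at $s=0$. This means that $[Y_1,D_r]=\ii(u\cdot e_r)D_r$ for $r\geq1$. Differentiating the first identity in \eqref{diss} shows that $[Y_1,D_0]$ is a scalar. It is traceless, hence zero. Conjugation by $e^{sY_1}$ now shows that $su\in G_a$ for every $s$.
\end{proof}

By \eqref{doob}, $l_a$ is real analytic on $\R^d$ for every simple system $a$.

\section{Local Limit Theorem}

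Choose a maximal family $\Hb_1,\dots,\Hb_J$ of mutually orthogonal minimal invariant subspaces of $\Hb$. Let $\Rec$ be their sum, and let $\Pi_j$ and $\Pi$ be the orthogonal projections onto $\Hb_j$ and $\Rec$. Each $\Hb_j$ is a simple conservative system. We denote its data by $l_j,G_j,\Gamma_j,E_j,k_j,m_j,V_j$. The space $\Tra=\Rec^\perp$, with the compressed operators, is the quotient system $\Hb/\Rec$. The following fact is standard \cite{BN}.

\begin{lem}\label{trans}
If $\Tra\neq0$, then $l_\Tra(0)<0$.
\end{lem}

\begin{proof}
Let $\sigma\geq0$ be an eigenvector of $\Lin^0_\Tra$ for $l_\Tra(0)$, and let $K\subset\Tra$ be its range. Then $K$ is invariant under the compressed operators. By \eqref{cons},
\[l_\Tra(0)\Tr\sigma=-\sum_{r\geq1}\Tr(\Pi D_r\sigma D_r^*).\]
Suppose that $l_\Tra(0)\geq0$. Then $\Pi D_rK=0$ for $r\geq1$. Also $\Pi D_r^*\Tra=0$ for all $r\geq0$, so \eqref{cons} gives $\Pi D_0K=0$. Thus $K$ is an invariant subspace of $\Hb$ orthogonal to $\Rec$, which contradicts maximality.
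\end{proof}

Put $q^j_t(x)=\Tr(\Pi_j\rho_t(x))$. Let $\kappa_j$ be the covolume of $\Gamma_j$ in $E_j$, and let $g_j$ be the centred Gaussian density on $E_j$ with covariance $V_j$. Both equal $1$ if $k_j=0$. Decompose $x=x_j^\parallel+x_j^\perp$ along $E_j\oplus E_j^\perp$, and set $y_j=(x_j^\parallel-tm_j)/\sqrt t$.

\begin{thm}\label{llt}
For every CTOQW and every initial state, the limits
\[\nu_j(x)=\lim_{t\to\infty}\sum_{x'\in x+\Gamma_j}q_t^j(x')\]
exist. They define measures on $\Z^d/\Gamma_j$ whose total masses add up to $1$. There are $\varepsilon>0$ and polynomials $Q_{j,n}(x,\cdot)$ on $E_j$, depending on $x$ only through $x+\Gamma_j$, with $Q_{j,0}=\nu_j(x)$, such that for every $N\geq1$, all large $t$ and all $x\in\Z^d$,
\begin{equation}\label{edge}
\Big|q^j_t(x)-\frac{\kappa_j\,g_j(y_j)}{t^{k_j/2}}\sum_{n<N}\frac{Q_{j,n}(x,y_j)}{t^{n/2}}\Big|\leq\frac{C_N}{t^{(k_j+N)/2}}\,e^{-|y_j|-\varepsilon|x_j^\perp|}.
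\end{equation}
Moreover $0\le q_t(x)-\sum_jq^j_t(x)\leq Ce^{-\varepsilon(t+|x|)}$. In particular,
\begin{equation}\label{tv}
\sum_{x\in\Z^d}\Big|q_t(x)-\sum_{j=1}^J\kappa_j\,\nu_j(x)\,t^{-k_j/2}g_j(y_j)\Big|=O(t^{-1/2}).
\end{equation}
\end{thm}

\noindent\textbf{Remark:} Each $\Hb_j$ carries an invariant state. So $(H1)$ forces $J=1$, and \eqref{tv} then implies the CLT of \cite{Br}.

\begin{proof}
Below, $\delta>0$ may decrease from line to line. Let
\[\hat\rho_t=\sum_xe^{\zeta\cdot x}\rho_t(x)=e^{t\Lin_\Hb^\zeta}(\rho),\qquad n_t=\hat\rho_t-\Pi\hat\rho_t\Pi .\]
The operators supported on $\Rec$ form an invariant subspace for $\Lin^\zeta_\Hb$. On the quotient, the diagonal blocks are $\Lin^\zeta_{\Rec\Tra}$, $\Lin^\zeta_{\Tra\Rec}$ and $\Lin^\zeta_\Tra$. By Lemmas \ref{basic}(ii) and \ref{trans}, $\|n_t\|\leq Ce^{-\delta t}$ uniformly for $|\re\zeta|$ small. Since $\Tr n_t$ is the transform of the nonnegative function $q_t-\sum_jq_t^j$, the bound on this function follows.

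Fix $j$ and drop it from the notation where possible. Duhamel's formula gives
\[\hat q_t(\zeta):=\sum_xe^{\zeta\cdot x}q^j_t(x)=\Tr\Big[e^{t\Lin_j^\zeta}(\Pi_j\rho\Pi_j)+\int_0^te^{(t-s)\Lin_j^\zeta}\big(\Pi_j\Lin^\zeta_\Hb(n_s)\Pi_j\big)\der s\Big].\]
By Lemma \ref{spec}, for $\zeta$ near $\ii G$ we have $e^{t\Lin^\zeta_j}=e^{t\lambda(\zeta)}\mathcal E^\zeta+O(e^{-\delta t})$. Here $\mathcal E^\zeta$ is a holomorphic projection, and $\lambda(\ii\theta+\zeta')=l(\zeta')$ for $\theta\in G$ and $\zeta'$ small. On a small enough neighbourhood of $\ii G$ we therefore get
\[\hat q_t(\zeta)=e^{t\lambda(\zeta)}h(\zeta)+O(e^{-\delta t}),\]
with the holomorphic function
\[h(\zeta)=\Tr\mathcal E^\zeta\Big(\Pi_j\rho\Pi_j+\int_0^\infty e^{-s\lambda(\zeta)}\Pi_j\Lin_\Hb^\zeta(n_s)\Pi_j\,\der s\Big).\]
If $\im\zeta$ stays away from $G$ and $|\re\zeta|$ is small enough, then $\hat q_t(\zeta)=O(e^{-\delta t})$.

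For small $\zeta$, put $h_x(\zeta)=\int_Gh(\ii\theta+\zeta)e^{-\ii\theta\cdot x}\der\theta$, where $\der\theta$ is the Haar probability on $G$. These functions are holomorphic, are bounded uniformly in $x$, and depend only on $x+\Gamma$. Since $\lambda=0$ on $\ii G$, the limit $\nu(x)$ exists and equals $h_x(0)$. Invariance of $\der\theta$ under $E^\perp$ and analytic continuation give
\begin{equation}\label{hx}
h_x(\zeta+u^\perp)=e^{u^\perp\cdot x}h_x(\zeta)\qquad\text{for small }u^\perp\in E^\perp .
\end{equation}
Thus $\nu(x)\leq Ce^{-\varepsilon|x^\perp|}$. Fourier inversion on $G$ shows that $\nu$ has mass $h(0)=\lim_t\hat q_t(0)$, and these masses add up to $1$.

Take $u=w_0/\sqrt t+u^\perp$, where $w_0\in E$, $|w_0|\leq1$, $u^\perp\in E^\perp$ and $|u^\perp|\leq\varepsilon$. Near the identity, the Haar probability of $\T^d/G$ is $\kappa(2\pi)^{-k}$ times Lebesgue measure on $E$. So for a small fixed $\varepsilon_1$,
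\[e^{u\cdot x}q^j_t(x)=\frac{\kappa}{(2\pi)^k}\int_{\eta\in E,\,|\eta|<\varepsilon_1}e^{-\ii\eta\cdot x}\,e^{tl(w_0/\sqrt t+\ii\eta)}\,h_x(u+\ii\eta)\,\der\eta+O(e^{-\delta t}).\]
Put $w=w_0+\ii\sqrt t\,\eta$. Since $V$ is positive definite on $E$, Taylor's formula and \eqref{hx} give
\[e^{tl(w/\sqrt t)-\sqrt t\,m\cdot w}\,h_x\Big(u^\perp+\frac{w}{\sqrt t}\Big)=e^{u^\perp\cdot x}e^{w\cdot Vw/2}\sum_{n<N}\frac{\tilde Q_n(x,w)}{t^{n/2}}+O\big(t^{-N/2}e^{-c|w|^2}\big),\]
uniformly in $x$. The $\tilde Q_n$ are polynomials in $w$ with $\tilde Q_0=\nu(x)$, and the coefficients of $e^{u^\perp\cdot x}\tilde Q_n$ are bounded in $x$. Now use
\[(2\pi)^{-k}\int_{E}e^{-w\cdot y}\,\tilde Q_n(x,w)\,e^{w\cdot Vw/2}\,\der(\im w)=\tilde Q_n(x,-\nabla)g(y)=:Q_n(x,y)g(y).\]
The left side of \eqref{edge} is then at most $C_Nt^{-(k+N)/2}e^{-w_0\cdot y-u^\perp\cdot x}$. Choosing $w_0$ along $y$ and $u^\perp$ along $x^\perp$ proves \eqref{edge}. Finally $\sum_xe^{-|y|-\varepsilon|x^\perp|}=O(t^{k/2})$, which gives \eqref{tv}.
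\end{proof}

\section{Sharp Large Deviations}

For a system $M$, put $I_M(v)=\sup_{u\in\R^d}(u\cdot v-l_M(u))$ and $\Co_M=\{v:I_M(v)<\infty\}$. We use two facts from convex analysis \cite[Theorems 23.4 and 16.5]{Ro}. First, the supremum is attained when $v$ is in the relative interior of $\Co_M$. Second, since $l_M=\max_al_a$ and each $l_a$ is finite, every $v\in\Co_M$ can be written as a convex combination, indexed by some of the factors of $M$, with
\begin{equation}\label{conv}
v=\sum_as_av_a,\qquad s_a>0,\qquad I_M(v)=\sum_as_aI_a(v_a).
\end{equation}

\subsection{The rate function}

Let $\A$ be the unital algebra generated by $D_0,\dots,D_p$ on $\Hb$, and let $\J$ be its radical, a nilpotent ideal. Then $\A/\J=\bigoplus_a\operatorname{End}(a)$, where $a$ runs over the factors of $\Hb$ up to similarity. Let $\pi_a:\A\to\operatorname{End}(a)$ be the projections. Lift the units of the summands to idempotents $P_a\in\A$ with $\sum_aP_a=\Id$ and $P_aP_b=0$ for $a\neq b$. The same construction applies to any system.

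\begin{defi}
A nonempty set $S$ of factors of $\Hb$ is \emph{admissible} if its elements can be ordered as $a_1,\dots,a_n$ with $P_{a_n}\A\cdots P_{a_2}\A P_{a_1}\A\rho\neq0$. We set
\[l_S=\max_{a\in S}l_a,\qquad I_S(v)=\sup_{u\in\R^d}(u\cdot v-l_S(u)),\qquad I(v)=\min_{S\text{ admissible}}I_S(v).\]
\end{defi}

Nonempty subsets of admissible sets are admissible. Put $P_S=\sum_{a\in S}P_a$, and let $\Hb_S$ be the space $P_S\Hb$ with the operators $P_SD_r$. Applying $P_S$ to a maximal chain of invariant subspaces shows that the factors of $\Hb_S$ are the elements of $S$. Hence $l_{\Hb_S}=l_S$. We write $T^S_\omega$ and $\Co_S$ for the objects attached to $\Hb_S$.

\begin{lem}\label{mob}
There are integers $c_S$ such that, for every trajectory $\omega$,
\[T_\omega\rho^{1/2}=\sum_{S\text{ admissible}}c_S\,T^S_\omega P_S\rho^{1/2}.\]
\end{lem}

\begin{proof}
By expanding the exponentials, it suffices to prove the identity for words in $D_0,\dots,D_p$. Write
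\[D_{r_n}\cdots D_{r_1}\rho^{1/2}=\sum_{a_0,\dots,a_n}P_{a_n}D_{r_n}\cdots P_{a_1}D_{r_1}P_{a_0}\rho^{1/2}.\]
Let $F_S$ collect the terms with $\{a_0,\dots,a_n\}=S$. Then $F_S=0$ unless $S$ is admissible. The sum $W_S=\sum_{S'\subset S}F_{S'}$ is the same word, computed in $\Hb_S$ and applied to $P_S\rho^{1/2}$. By inclusion--exclusion, $F_S=\sum_{\emptyset\ne S'\subset S}(-1)^{|S\setminus S'|}W_{S'}$. Summing over admissible $S$ gives the result.
\end{proof}

\subsection{Boundary velocities}

When the supremum defining $I_M(v)$ is not attained, there is no suitable exponential tilt. The next two lemmas reduce this case to a lower dimensional one.

\begin{lem}\label{cone}
The set $\Co_M$ is a rational polyhedral cone. There is $K$ such that $T^M_\omega=0$ whenever $\dist(X_\omega,\Co_M)>K$. Moreover $\Tr T^M_\omega=0$ whenever $X_\omega\notin\Co_M$.
\end{lem}

\begin{proof}
Let $N=(\dim M)^2$, and let $\tr$ denote the trace of operators acting on $\operatorname{End}(M)$. The powers of $\Lin^\zeta=\Lin_M^\zeta$ are finite sums of terms $e^{\zeta\cdot x}$ with matrix coefficients. We call the vectors $x$ that occur the exponents. Let $\Xi$ consist of $0$ and the exponents of $\tr(\Lin^\zeta)^k$ for $1\le k\leq N$. Let $\Co$ be the convex cone generated by $\Xi$.

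By Newton's identities, the characteristic polynomial of $\Lin^\zeta$ and all the traces $\tr(\Lin^\zeta)^k$ have their exponents in $\Co$. By the Cayley--Hamilton theorem, all exponents of all powers $(\Lin^\zeta)^k$ lie within a fixed distance $K$ of $\Co$. On the other hand, \eqref{dyson2} gives
\begin{equation}\label{traces}
\Tr e^{t\Lin^\zeta}(\Id)=\int_{\Omega_t}e^{\zeta\cdot X_\omega}\|T_\omega\|_2^2\,\der\omega,\qquad\tr e^{t\Lin^\zeta}=\int_{\Omega_t}e^{\zeta\cdot X_\omega}|\Tr T_\omega|^2\,\der\omega .
\end{equation}
Since $T_\omega$ is continuous in the jump times, both vanishing statements follow with $\Co$ in place of $\Co_M$.

Let $x\in\Xi$. The coefficient $c_x(t)$ of $e^{\zeta\cdot x}$ in $\tr e^{t\Lin^\zeta}$ is nonnegative, analytic in $t$ and not identically zero. So it is positive for all small $t>0$. From $c_x(t)e^{u\cdot x}\leq Ne^{tl_M(u)}$ we get $I_M(x/t)<\infty$ for such $t$. By convexity, $\Co\subset\Co_M$.

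If $v\notin\Co$, choose $\nn$ with $\nn\cdot\Co\geq0$ and $\nn\cdot v<0$. Then $\nn\cdot X_\omega\geq-|\nn|K$ whenever $T_\omega\neq0$. By Lemma \ref{basic}(i), $l_M(-s\nn)\leq l_M(0)$ for all $s\geq0$. Hence $I_M(v)=\infty$.
\end{proof}

Let $v$ lie on the relative boundary of $\Co_M$. There is then $\nn\in\Z^d$ with $\nn\cdot\Co_M\geq0$ and $\nn\cdot v=0$ which is not orthogonal to $\Co_M$. Given an integer $L\geq|\nn|K$, define the \emph{truncation} $M'=M\otimes\C^{\{-L,\dots,L\}}$ by
\[D_0^{M'}=D_0^M\otimes\Id,\qquad D_r^{M'}=D_r^M\otimes\sum_{|i|\le L,\ |i+\nn\cdot e_r|\leq L}|i+\nn\cdot e_r\rangle\langle i| .\]

\begin{lem}\label{trunc}
We have $\|T^{M'}_\omega\|\leq\|T^M_\omega\|$, $\dim\Co_{M'}<\dim\Co_M$ and $I_{M'}(v)=I_M(v)$. Moreover, for $\psi\in M$,
\begin{equation}\label{track}
T^{M'}_\omega(\psi\otimes|0\rangle)=T^M_\omega\psi\otimes|\nn\cdot X_\omega\rangle\qquad\text{whenever }|\nn\cdot X_\omega|\leq L-|\nn|K .
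\end{equation}
\end{lem}

\begin{proof}
The operator $T^{M'}_\omega$ is the tensor product of $T^M_\omega$ with a partial isometry. This gives the norm bound, and hence $l_{M'}\leq l_M$. If $T^M_\omega\neq0$, then every initial or final segment of $\omega$ also has a nonzero operator. By Lemma \ref{cone}, the $\nn$-coordinate of the path then stays in $[-|\nn|K,\ \nn\cdot X_\omega+|\nn|K]$. This proves \eqref{track}.

Since $T_\omega^{M'}=0$ when $|\nn\cdot X_\omega|>2L$, the function $l_{M'}$ is invariant in the direction $\nn$. Therefore $\Co_{M'}\subset\Co_M\cap\nn^\perp$, and $l_{M'}(u)\leq l_M(u-s\nn)$ for every $s$.

The characteristic polynomial of $\Lin_M^{u-s\nn}$ has its exponents in $\Co_M$, so it converges as $s\to+\infty$. Let $\lambda_1,\dots,\lambda_N$ be the roots of the limit. By \eqref{traces}, Lemma \ref{cone} and \eqref{track},
\[\sum_ie^{t\lambda_i}=\int_{\Omega_t}\ind_{\nn\cdot X_\omega=0}\,e^{u\cdot X_\omega}|\Tr T^M_\omega|^2\der\omega\leq N\int_{\Omega_t}e^{u\cdot X_\omega}\|T^{M'}_\omega\|^2\der\omega .\]
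The Laplace transform of the left side has a pole at each $\lambda_i$. Hence $\max_i\re\lambda_i\leq l_{M'}(u)$. We conclude that $l_{M'}(u)=\lim_{s\to+\infty}l_M(u-s\nn)$. As $\nn\cdot v=0$, this gives $I_{M'}(v)\leq I_M(v)$. The reverse inequality follows from $l_{M'}\leq l_M$.
\end{proof}

\subsection{A polynomial lower bound}

The next lemma controls destructive interference. Joining long words by short connecting words is a standard device for irreducible families of matrices \cite{FK}. Here we adapt it to an algebra with a radical.

\begin{lem}\label{glue}
Consider any system, with algebra $\A$ and idempotents $P_a$, and an operator $\Psi$ on it. Let $a_1,\dots,a_n$ be factors, possibly repeated, with $P_{a_n}\A\cdots P_{a_1}\A\Psi\neq0$. There are $c,R>0$ such that, for all $t_j>0$ and $B_j\subset\Z^d$, with $t=t_1+\dots+t_n+n$,
\[\int_{\Omega_t}\ind_{\dist(X_\omega,B_1+\dots+B_n)\leq R}\,\|T_\omega\Psi\|_2^2\,\der\omega\geq c\prod_{j=1}^np^{a_j}_{t_j}(B_j).\]
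\end{lem}

\begin{proof}
Put $\J^0=\A$. Choose $i_1,\dots,i_n\geq0$ with maximal sum such that $P_{a_n}\J^{i_n}\cdots P_{a_1}\J^{i_1}\Psi\neq0$. Choose $C_j\in\J^{i_j}$ for which this product is nonzero. For $Y_j\in\A$, set
\[\Phi(Y_1,\dots,Y_n)=(P_{a_n}Y_nP_{a_n}C_n)\cdots(P_{a_1}Y_1P_{a_1}C_1)\Psi .\]
If $\pi_{a_j}(Y_j)=0$, then $P_{a_j}Y_jP_{a_j}\in\J$, and $\Phi$ vanishes by maximality. So $\Phi$ induces a nonzero multilinear map on $\prod_j\operatorname{End}(a_j)$.

Each nonzero element of $\operatorname{End}(a_j)$ generates it as a two-sided ideal. By homogeneity and compactness,
\[\max_{U_j,U_j'}\|\Phi(U_1Y_1U_1',\dots,U_nY_nU_n')\|_2\geq c\prod_j\|\pi_{a_j}(Y_j)\|,\]
where $U_j$ and $U_j'$ run over a basis of $\A$. Consequently
\[\sup_{A_j\in\A,\ \|A_j\|\leq1}\|Y_nA_n\cdots Y_1A_1\Psi\|_2\geq c\prod_j\|\pi_{a_j}(Y_j)\| .\]

Finitely many operators $T_\omega$ of duration at most $1$ span $\A$. Let $\Omega'$ be the set of all trajectories that have one of these finitely many durations and at most $N_0$ jumps. Take $N_0$ large enough that $\Omega'$ contains the spanning trajectories. For a multilinear map $\Phi'$ on $\A^n$, the integral of $\|\Phi'(T_{\omega_1'},\dots,T_{\omega_n'})\|_2^2$ over $(\Omega')^n$ vanishes only if $\Phi'=0$, by continuity in the jump times. By equivalence of norms, for all trajectories $\omega_1,\dots,\omega_n$,
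\[\int_{(\Omega')^n}\|T_{\omega_n}T_{\omega'_n}\cdots T_{\omega_1}T_{\omega_1'}\Psi\|_2^2\,\der\omega'\geq c\prod_j\|T^{a_j}_{\omega_j}\|^2 .\]

Integrate over $\omega_j\in\Omega_{t_j}$ with $X_{\omega_j}\in B_j$. Extend each concatenated trajectory to duration $t$ by a final segment without jumps. This costs at most a constant factor, since $\|e^{sD_0}\xi\|\geq e^{-s\|D_0\|}\|\xi\|$. For each of the finitely many choices of durations of the $\omega_j'$, concatenation is injective and preserves the measure. The connecting segments contribute a bounded displacement, and the lemma follows.
\end{proof}

\begin{prop}\label{lower}
If $I(v)<\infty$, there are $R_0$ and $C$ such that, for all large $t$,
\[\Pro(|X_t-tv|<R_0)\geq t^{-C}e^{-tI(v)}.\]
\end{prop}

\begin{proof}
We first show that for every simple system $a$ and every $v\in\Co_a$, there are $R$ and $C$ with
\begin{equation}\label{good}
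p_t^a(\{x:|x-tv|<R\})\geq t^{-C}e^{-tI_a(v)}\qquad\text{for all large }t.
\end{equation}
We use induction on $\dim\Co_a$.

Suppose that the supremum defining $I_a(v)$ is attained at some $u$, as it always is when $\dim\Co_a=0$. Then $a[u]$ is a simple CTOQW with drift $\nabla l_a(u)=v\in E_a$. Apply Theorem \ref{llt} to it, with any initial state, and choose a coset of $\Gamma_a$ of positive mass. This coset contains a point at bounded distance from $tv$, and that point has probability at least $ct^{-k_a/2}$. Now \eqref{doob} gives \eqref{good}.

Otherwise $v$ is on the relative boundary of $\Co_a$. Let $M'$ be a truncation of $a$. By Lemma \ref{trunc} and \eqref{conv}, we have $v=\sum_bs_bv_b$ and $I_a(v)=\sum_bs_bI_b(v_b)$, where the $b$ are factors of $M'$. They satisfy $\Co_b\subset\Co_{M'}$, so \eqref{good} holds for each pair $(b,v_b)$. They also satisfy $\|T^b_\omega\|\leq\|T^a_\omega\|$, so $p^a_t\geq p_t^b$. Let $n$ be the number of terms. Apply Lemma \ref{glue} to the system $a$, with $\Psi=\Id$, all $a_j=a$, durations $t_b=s_b(t-n)$, and balls $B_b$ centred at $t_bv_b$. This gives \eqref{good}.

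Now choose an admissible $S$ with $I_S(v)=I(v)$, and apply \eqref{conv} to $\Hb_S$. The factors that occur form an admissible set. Apply Lemma \ref{glue} to $\Hb$ and $\Psi=\rho^{1/2}$, with durations and balls chosen in the same way. Together with \eqref{good} and \eqref{dyson}, this proves the proposition.
\end{proof}

\subsection{Laplace integrals}

Let $\mathcal I_\varphi(t)$ depend linearly on a smooth function $\varphi$. We say that it \emph{has an expansion} if it has an asymptotic series, valid up to $O(t^{-N})$ for every $N$, in terms
\[c(\varphi)\,e^{\ii\gamma t}\,t^{\alpha}(\log t)^\beta .\]
Here the real numbers $\gamma$ and the integers $\beta\ge0$ range over finite sets. The exponents $\alpha$ are bounded above and lie in $q^{-1}\Z$ for a fixed integer $q$. Each coefficient and each error constant must be bounded by some $C^m$ norm of $\varphi$.

For real or purely imaginary phases the next lemma is classical \cite{At,Ma}. We give the proof for complex phases, by the same method. It uses Hironaka's theorem in the following form \cite{At}. Let $F\not\equiv0$ be real analytic near a point of $\R^N$. Then there is a proper analytic map $\pi$, from a manifold onto a neighbourhood of that point, which is an isomorphism outside $\{F=0\}$. Near each point of the manifold, in suitable coordinates centred there, $F\circ\pi$ is a monomial times a nonvanishing function.

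\begin{lem}\label{laplace}
Let $\mathcal P\subset\R^N$ be a closed polyhedron with nonempty interior. Let $f$ be a complex valued real analytic function on an open set $\mathcal O$, with $\re f\geq0$ on $\mathcal P\cap\mathcal O$. For $\varphi$ supported in a fixed compact subset of $\mathcal O$, the integral $\int_{\mathcal P}e^{-tf}\varphi$ has an expansion.
\end{lem}

\begin{proof}
By a partition of unity we may work near one point of $\mathcal P$. If $\re f>0$ there, the integral is exponentially small. Otherwise we factor out some $e^{\ii\gamma t}$ and assume that $f$ vanishes at the point. We may also assume that $f\not\equiv0$.

Let $F$ be the product of $|f|^2$ and of the affine functions defining $\mathcal P$. In a chart centred above our point, each factor of $F\circ\pi$ is a monomial times a unit. So the preimage of $\mathcal P$ is a union of orthants, up to a null set. The Jacobian has constant sign on each open orthant and can be absorbed into $\varphi$. If $|f\circ\pi|^2$ is $y^{2a}$ times a unit, then the real and imaginary parts of $f\circ\pi$ are $O(|y^a|)$, hence divisible by $y^a$.

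It therefore suffices to treat
\[\mathcal I(t)=\int_{\R_+^N}e^{-tf}\varphi\,\der y,\qquad f=y^aU(y).\]
Here $a$ is a multi-index with $a_1\geq1$, the function $U$ does not vanish, $\re U\geq0$ on the orthant, and $\varphi$ has small support.

Put $Z_\varphi(z)=\int_{\R_+^N}y^{-za}U^{-z}\varphi\,\der y$, using the principal branch. Integrating by parts in each $y_j$ with $a_j>0$ continues $Z_\varphi$ meromorphically to $\C$. Its poles have order at most $N$ and lie among the points $i/a_j$, $i\geq1$. On each vertical strip, away from the poles,
\[|Z_\varphi(z)|\leq C(1+|z|)^me^{\pi|\im z|/2}\|\varphi\|_{C^m},\]
where $m$ depends only on the strip.

Let $b=(a_1+y_1\partial_1U/U)^{-1}$, which is smooth on the support of $\varphi$. Then $y_1b\,\partial_1f=f$. Integration by parts for $\re z<0$ gives $zZ_\varphi(z)=Z_{\partial_1(y_1b\varphi)}(z)$, and this identity extends to all $z$. Iterating it and using Stirling's formula, we see that $\Gamma(z)Z_\varphi(z)$ decays faster than any power of $|\im z|$ on vertical strips.

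For $\frac12\le\kappa<1$ we have $|\arg f^\kappa|\leq\kappa\pi/2$. So for small $c>0$, Mellin inversion and Fubini's theorem give
\[\int_{\R_+^N}e^{-tf^\kappa}\varphi\,\der y=\frac1{2\pi\ii}\int_{\re z=c}\Gamma(z)\,t^{-z}Z_\varphi(\kappa z)\,\der z .\]
The decay of the integrand is uniform in $\kappa$, so we may let $\kappa\uparrow1$. Moving the contour to the right yields the expansion of $\mathcal I(t)$.
\end{proof}

Let $\Delta=\{s\in\R_+^n:\sum_js_j=1\}$, with the measure $\der s=\der s_1\cdots\der s_{n-1}$. For generic velocities we shall use the following more precise statement.

\begin{lem}\label{gauss}
Let $\ell_1,\dots,\ell_n$ be holomorphic near $0\in\C^d$, with $\re\ell_j(\ii\eta)\leq0$ for real $\eta$, and
\[\ell_j(\zeta)=m_j\cdot\zeta+\tfrac12\zeta\cdot V_j\zeta+O(|\zeta|^3),\qquad m_j\in\R^d,\quad V_j\geq0 .\]
Put $m(s)=\sum_js_jm_j$ and $V(s)=\sum_js_jV_j$. Assume that $V(s)$ is invertible for every $s\in\Delta$ with $m(s)=v$. For $\varphi$ supported in $\{|\eta|\le\varepsilon\}$ with $\varepsilon$ small, the integral
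\[\int_\Delta\int_{\R^d}\exp\Big(t\sum_js_j\ell_j(\ii\eta)-\ii t\eta\cdot v\Big)\varphi(s,\eta)\,\der\eta\,\der s\]
has an expansion in integer powers of $t^{-1/2}$, without logarithms.
\end{lem}

\begin{proof}
Let $\Delta_v=\{s\in\Delta:m(s)=v\}$. For $s$ outside a neighbourhood of $\Delta_v$ and $\varepsilon$ small, the $\eta$-gradient of the phase does not vanish. Integration by parts shows that this region contributes $O(t^{-N})$ for every $N$. We may thus assume that $V(s)$ is uniformly positive definite on the support of $\varphi$.

Rescale $\eta$ by $t^{-1/2}$ and apply Taylor's formula. Up to an arbitrarily small power of $t$, the inner integral becomes a finite sum of terms $t^{-(d+i)/2}g_i\big(s,\sqrt t\,(m(s)-v)\big)$. Each $g_i$ is smooth in $s$ and of Schwartz class in its second variable.

Cut $\Delta$ along the zero sets of the coordinates of $m(s)-v$, and triangulate the pieces. On each simplex, the $\ell^1$ norm $|m(s)-v|_1$ is an affine function of $s$. If all vertices lie in $\Delta_v$, the integral of $g_i$ is constant. If none does, it decays rapidly.

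In the remaining case write $s=(1-r)s'+rs''$. Here $s'$ is in the face spanned by the vertices in $\Delta_v$, and $s''$ is in the opposite face. Then $m(s)-v=r(m(s'')-v)$, and $|m(s'')-v|$ is bounded below. The Jacobian is a polynomial in $r$. Substituting $r=r'/\sqrt t$ and expanding in $r'/\sqrt t$ gives the result.
\end{proof}

\subsection{Exact asymptotics}

\begin{defi}
Let $I(v)<\infty$. The velocity $v$ is \emph{regular} if for each admissible $S$ there is $u\in\R^d$ with $u\cdot v-l_S(u)\geq I(v)$. It is \emph{generic} if, in addition, it belongs to no proper subspace of $\R^d$ of the form $\sum_{a\in S}E_a$ with $S$ admissible.
\end{defi}

A velocity that is not regular lies on the relative boundary of one of the cones $\Co_S$. So the non-generic velocities lie in a finite union of rational hyperplanes through the origin.

Let $F_v$ be the smallest rational subspace of $\R^d$ containing $v$. Put
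\[Z_R=\{x\in\Z^d:\dist(x,F_v)<R\},\qquad Z_\infty=\Z^d .\]

\begin{thm}\label{main}
Consider any CTOQW with any initial state, and let $I(v)<\infty$. For every sufficiently large finite $R$, there are $\alpha\in\mathbb Q$, an integer $\beta\geq0$ and a finite sum
\[A(t,y)=\sum_\gamma e^{\ii\gamma t}c_\gamma(y),\]
with real $\gamma$ and continuous $c_\gamma$, such that the following hold.
\begin{enumerate}
\item[(a)] As $t\to\infty$, uniformly for $x\in Z_R$ with $x-tv$ in any fixed bounded set,
\[q_t(x)=t^\alpha(\log t)^\beta e^{-tI(v)}\big(A(t,x-tv)+o(1)\big).\]
This is the leading term of a complete asymptotic series with terms of the same form.
\item[(b)] For every sufficiently large $R'$,
\[\Pro\big(X_t\in Z_R,\ |X_t-tv|<R'\big)\asymp t^\alpha(\log t)^\beta e^{-tI(v)} .\]
\end{enumerate}
If $v$ is regular, the statement also holds with $R=\infty$. If $v$ is generic, it holds with $R=\infty$, $\alpha\in\frac12\Z$ and $\beta=0$.
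\end{thm}

\noindent\textbf{Remark:} The remaining velocities are unreachable. If $I(v)=\infty$, Lemmas \ref{mob} and \ref{cone} show that $q_t(x)=0$ when $x-tv$ is bounded and $t$ is large.

The function $I$ is the rate function of the LDP for $X_t/t$. The lower bound is Proposition \ref{lower}. The upper bound follows from $q_t\leq C\sum_Sp^{\Hb_S}_t$ and the G\"artner--Ellis upper bound \cite[Theorem 2.3.6]{DZ}, applied to each admissible $S$.

Under the irreducibility assumption of \cite{Br}, the system $\Hb$ is simple and $I=I_\Hb$. For $v=\nabla l_\Hb(u)$, formula \eqref{doob} and Theorem \ref{llt} give $\alpha=-k_\Hb/2$ and $\beta=0$.

\begin{proof}
Let $R\geq R_0$, with $R_0$ as in Proposition \ref{lower}. We allow $R=\infty$ if $v$ is regular. Write $y=x-tv$.

\medskip\noindent\emph{Step 1: choice of the tilts.}
Call a system $M$ \emph{adapted} if $u\cdot v-l_M(u)\geq I(v)$ for some $u$. By \eqref{dyson} and Lemma \ref{mob}, $q_t(x)$ is a fixed finite linear combination of integrals
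\begin{equation}\label{cross}
K_t(x)=\int_{\Omega_t}\ind_{X_\omega=x}\,\langle\phi,T^M_\omega\psi\rangle\,\overline{\langle\phi',T^N_\omega\psi'\rangle}\,\der\omega ,
\end{equation}
where $M$ and $N$ are among the $\Hb_S$ with $S$ admissible. If $v$ is regular, all these systems are adapted.

In general $I_M(v)\geq I(v)$. If $M$ is not adapted, then $I_M(v)=I(v)$ and the supremum is not attained. So $v$ is on the relative boundary of $\Co_M$. The integer vector $\nn$ used in the truncation is orthogonal to $v$, hence to $F_v$. Thus $|\nn\cdot x|\leq|\nn|R$ on $Z_R$. Take $L\geq|\nn|(R+K)$. By \eqref{track}, for $X_\omega\in Z_R$,
\[\langle\phi,T^M_\omega\psi\rangle=\Big\langle\phi\otimes\sum_i|i\rangle,\ T^{M'}_\omega(\psi\otimes|0\rangle)\Big\rangle .\]
We replace $M$ by $M'$. This preserves $I_M(v)$ and lowers $\dim\Co_M$, so after at most $d$ replacements the system is adapted. We treat $N$ in the same way. For $x\in Z_R$ we may thus assume that $M$ and $N$ in \eqref{cross} are adapted, with tilts $u$ and $u'$.

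\medskip\noindent\emph{Step 2: reduction to scalar phases.}
Put $w=(u+u')/2$ and $\Lambda(\theta)=\Lin^{w+\ii\theta}_{MN}-w\cdot v+I(v)$. By \eqref{dyson2} and Fourier inversion,
\begin{equation}\label{four}
e^{tI(v)}K_t(x)=\frac{e^{-w\cdot y}}{(2\pi)^d}\int_{\T^d}e^{-\ii\theta\cdot x}\,\big\langle\phi,\,e^{t\Lambda(\theta)}(|\psi\rangle\langle\psi'|)\,\phi'\big\rangle\,\der\theta .
\end{equation}
The matrix $\Lambda(\theta)$ is block triangular. By \eqref{doob}, its diagonal blocks are similar to
\[\Lin^{\ii\theta}_{a[u]\,b[u']}+\epsilon_{ab},\qquad\epsilon_{ab}=\tfrac12\big(l_a(u)+l_b(u')\big)-w\cdot v+I(v)\leq0 .\]
So its spectrum lies in $\{\re z\leq0\}$ for all real $\theta$.

Fix $\theta_0$ and let $\theta=\theta_0+\eta$ with $\eta$ small. The eigenvalues of $\Lambda(\theta_0)$ with negative real part give exponentially small contributions, uniformly in $\eta$. Let $\ii\gamma$ be a purely imaginary eigenvalue of $\Lambda(\theta_0)$, of algebraic multiplicity $n$. By Lemma \ref{spec}, the eigenvalues of $\Lambda(\theta)$ near $\ii\gamma$ come from $n$ different diagonal blocks and have the form
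\[\lambda_j(\theta)=\ii\gamma+\ell_j(\ii\eta),\qquad\ell_j=l_{a_j[u]},\qquad j=1,\dots,n,\]
where the $a_j$ are factors of $M$. In particular they are holomorphic in $\theta$.

By Cramer's rule, near $(\ii\gamma,\theta_0)$,
\[\big\langle\phi,(z-\Lambda(\theta))^{-1}(|\psi\rangle\langle\psi'|)\,\phi'\big\rangle=\frac{B(z,\theta)}{\prod_j(z-\lambda_j(\theta))}\]
with $B$ holomorphic. The Hermite--Genocchi formula for divided differences \cite{dB} expresses the contribution of these eigenvalues to the matrix element in \eqref{four} as
\[\frac1{2\pi\ii}\oint\frac{e^{tz}B(z,\theta)}{\prod_j(z-\lambda_j(\theta))}\,\der z=\int_\Delta\partial_z^{\,n-1}\big(e^{tz}B(z,\theta)\big)\Big|_{z=\sum_js_j\lambda_j(\theta)}\,\der s .\]

Take a finite partition of unity on $\T^d$ subordinate to such neighbourhoods. Lift each piece to $\R^d$, and write $e^{-\ii\theta\cdot x}=e^{-\ii\theta\cdot y}e^{-\ii t\theta\cdot v}$. Up to an exponentially small error, \eqref{four} becomes a finite sum of terms
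\begin{equation}\label{model}
t^{m}e^{\ii t(\gamma-\theta_0\cdot v)}\int_\Delta\int_{\R^d}\exp\Big(t\sum_js_j\ell_j(\ii\eta)-\ii t\eta\cdot v\Big)\varphi_y(s,\eta)\,\der\eta\,\der s ,
\end{equation}
with integers $0\le m<n$. The amplitude $\varphi_y$ is $e^{-(w+\ii\theta)\cdot y}$ times a fixed smooth function of compact support.

\medskip\noindent\emph{Step 3: the expansion.}
Since $\re\ell_j(\ii\eta)\leq0$, Lemma \ref{laplace} applies to \eqref{model}. We obtain
\begin{equation}\label{series}
e^{tI(v)}q_t(x)\sim\sum_{\alpha,\beta}t^\alpha(\log t)^\beta A_{\alpha\beta}(t,y),
\end{equation}
uniformly for $x\in Z_R$ and bounded $y$. Each $A_{\alpha\beta}$ has the form stated in the theorem. The exponents $\alpha$ are bounded above and lie in some $q^{-1}\Z$, and $\beta$ takes finitely many values.

Suppose that $v$ is generic. Then no truncation is made, so the $a_j$ belong to an admissible set. By Lemma \ref{spec}(iii), $m_j=\nabla\ell_j(0)$ lies in $E_{a_j}$, and $V_j=\nabla^2\ell_j(0)$ has range $E_{a_j}$. If $m(s)=v$, then $v$ belongs to $\sum_{j:s_j>0}E_{a_j}$, which is the range of $V(s)$. By genericity this space is $\R^d$. So Lemma \ref{gauss} applies, provided the neighbourhoods in Step 2 are chosen small enough. In this case \eqref{series} holds with $\alpha\in\frac12\Z$ and $\beta=0$ throughout.

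\medskip\noindent\emph{Step 4: the leading term.}
Suppose that $A_{\alpha\beta}(t,x-tv)=0$ for all $\alpha,\beta$, all $t\geq0$ and all $x\in Z_R$. Then \eqref{series} gives $\Pro(|X_t-tv|<R_0)=O(t^{-N}e^{-tI(v)})$ for every $N$. This contradicts Proposition \ref{lower}.

Let $(\alpha,\beta)$ be the lexicographically largest pair for which $A=A_{\alpha\beta}$ satisfies $A(t_0,x_0-t_0v)\neq0$ for some $t_0\geq0$ and $x_0\in Z_R$. Then (a) holds, and it implies the upper bound in (b).

For the lower bound, consider the homomorphism $\tau\mapsto(\tau v,(e^{\ii\gamma\tau})_\gamma)$ into the compact group $F_v/(F_v\cap\Z^d)\times\prod_\gamma\mathbb S^1$. It returns to each neighbourhood of the identity with bounded gaps. Moreover $Z_R$ is invariant under $F_v\cap\Z^d$. By continuity of the $c_\gamma$, there are $c,\tau_0>0$ with the following property. Every interval $[t-\tau_0,t]$ with $t$ large contains a time $t'$ for which some $x\in Z_R$ satisfies
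\[|x-t'v|\leq|x_0-t_0v|+1,\qquad|A(t',x-t'v)|\geq c .\]
Appending a segment without jumps in \eqref{dyson} gives $q_t(x)\geq e^{-2\tau_0\|D_0\|}q_{t'}(x)$. Together with (a), this proves the lower bound in (b) for every $R'>|x_0-t_0v|+1+\tau_0|v|$.
\end{proof}

\section{Examples}

All the walks below have $H=0$ and satisfy $(H1)$. So the phenomena they show already occur within the scope of the CLT of \cite{Br}.

\begin{enumerate}
\item \emph{A quasi-periodic profile.}
Let $d=1$, $e_1=1$ and $e_2=-1$. Let $\Hb$ have orthonormal basis $|0\rangle,|1\rangle,|2\rangle$, and put $|\pm\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$. Take $\rho=|+\rangle\langle+|$ and
\[D_1=|1\rangle\langle1|+e^{\ii\kappa}|2\rangle\langle2|+|0\rangle\langle-|,\qquad D_2=|0\rangle\langle+| .\]
Then $D_0=-|1\rangle\langle1|-|2\rangle\langle2|$. Put $w_t(n)=\int_0^te^{-2s}\frac{s^n}{n!}\der s$. For $x\geq1$, formula \eqref{dyson} gives
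\[q_t(x)=e^{-2t}\frac{t^x}{x!}+w_t(x-1)\sin^2\frac{\kappa(x-1)}2+w_t(x+1)\cos^2\frac{\kappa(x+1)}2 .\]
If $0<v<2$ and $x-tv$ is bounded, it follows that
\[q_t(x)=2^{-x}\Big(\sin^2\frac{\kappa(x-1)}2+\frac14\cos^2\frac{\kappa(x+1)}2+o(1)\Big).\]
So $I(v)=v\log2$ and $\alpha=\beta=0$. When $\kappa/\pi$ is irrational, the factor in parentheses converges along no arithmetic progression. The oscillating profile $A$ is therefore necessary.

\item \emph{A logarithm and the exponent $-1/4$.}
Let $d=2$, and write $x=(x^1,x^2)$. Take three internal states, start in state $1$, and give each transition below its own rank one jump operator. Fix sets $U_1,U_2$ of nearest neighbour steps. In state $j\in\{1,2\}$, the walker makes each step $e\in U_j$ at rate $2^{e^1}$. It passes to state $j+1$, without moving, at rate
\[c_j=2-\sum_{e\in U_j}(2^{e^1}-1)\geq1 .\]
In state $3$ it makes the step $(1,0)$ at rate $6$.

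For $j=1,2$, let $\pi^j_t$ be the law of the walk that makes each step of $U_j$ at rate $1$. Let $\pi^3_t$ be the law of a Poisson process of rate $3$ along the first axis. Writing $\star$ for convolution in space and time, we have
\[2^{-x^1}e^{2t}q_t(x)=\big[\pi^1+c_1\,\pi^1\star\pi^2+c_1c_2\,\pi^1\star\pi^2\star(e^{-t}\pi^3)\big]_t(x).\]

First let $U_1=\emptyset$ and let $U_2$ consist of all four steps. Then $(\pi^1\star\pi^2)_t(x)=\int_0^t\pi_s^2(x)\der s$. This is $O(\log t)$ uniformly in $x$, and it has order $\log t$ at $x=0$. So for every $R'>0$,
\[\Pro(|X_t|<R')\asymp e^{-2t}\log t .\]

Next let $U_1=\{(\pm1,0)\}$ and $U_2=\{(1,0),(0,\pm1)\}$. Then
\[(\pi^1\star\pi^2)_t(x)=\int_0^t\Pro(Y_{t-s}+N_s=x^1)\,\Pro(Y_s=x^2)\,\der s ,\]
where $Y$ is a simple symmetric walk on $\Z$ of total rate $2$, and $N$ is an independent Poisson process of rate $1$. An exponential tilt by $-t^{-1/2}$ bounds the first factor by $Ct^{-1/2}e^{-cs/\sqrt t}$, uniformly for $x^1\leq R'$. For $x^1=0$ and $s\leq\sqrt t$, this factor is at least $ct^{-1/2}$. The second factor is $O((1+s)^{-1/2})$, and it has this order at $x^2=0$. Hence
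\[\Pro(|X_t|<R')\asymp t^{-1/4}e^{-2t}.\]

In both cases $I(0)=2$. The velocity $0$ is regular, since at $u=(-\log2,0)$ the three factors have $l_a(u)=-2,-2,-3$. So the conclusions $\alpha\in\frac12\Z$ and $\beta=0$ can fail at regular velocities that are not generic.

\item \emph{The Poisson process.}
Let $d=p=1$, $\Hb=\C$, $D_1=1$ and $e_1=1$. The velocity $v=0$ is not regular, and $F_v=\{0\}$. For integers $R\geq1$ we have $\Pro(X_t\in Z_R)\asymp t^{R-1}e^{-t}$. Thus $\alpha$ can depend on $R$, and the restriction to $Z_R$ cannot be removed at such velocities. For this walk the first Edgeworth correction in \eqref{edge} is nonzero, so the rate in \eqref{tv} is optimal.
\end{enumerate}

\end{document}
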